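# Which Cubic Surfaces are Tropically Smooth?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smooth cubic surfaces over a complete valued field that become tropically smooth after a linear change of coordinates. They are those whose 27 lines are rational and whose Cayley cross ratios all reduce to $0$, $1$ or $\infty$. This solves a problem of Ranestad and Sturmfels, in every characteristic. The coordinates are constructed from four tritangent planes. We also show that all lifts of a smooth tropical cubic have the same point in the Naruki fan, and that its type can be read from a single simplex.

## 1. Introduction

A line on a smooth cubic surface $S\subset\mathbb P^3$ lies in five tritangent planes. Any four of these planes have a cross ratio. These numbers go back to Cayley, and Naruki [Nar] used them to compactify the moduli space of marked cubics. Suppose that $S$ is defined over a field $K$ that is complete for a nontrivial valuation $\operatorname{val}:K^*\to\mathbb R$. We call $S$ *split* if its 27 lines are defined over $K$. We call it *totally degenerate* if each of its cross ratios reduces to $0$, $1$ or $\infty$. Equivalently, the five planes through each line span a trivalent tree.

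An equation of $S$ carries data of another kind. The valuations of its coefficients induce a regular subdivision of its Newton polytope. The equation is *tropically smooth* if this subdivision is a unimodular triangulation. That property depends on the coordinates, so one must ask: *for which surfaces do such coordinates exist, and how are they found?* This is Question 12 of Ranestad and Sturmfels, and it is among the ten open problems that close their article [RS]. Our answer, Theorem 3.5, is as follows.

*A smooth cubic surface has a tropically smooth equation over $K$ if and only if it is split and totally degenerate.*

No assumption is made on the characteristic or on the residue field. The equation can be chosen with all twenty terms. It can also be chosen in the octanomial form of Panizzut, Sertöz and Sturmfels [PSS]:
$$a\,xyz+b\,xyw+c\,xzw+d\,yzw+e\,x^2y+f\,xy^2+g\,z^2w+h\,zw^2. \tag{1}$$
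Over $\mathbb Q_2$, every split surface satisfies the criterion (Corollary 3.6).

The model for our result is the theorem of Chan and Sturmfels [CS] that a plane cubic with $\operatorname{val}(j)<0$ can be put in honeycomb form. For surfaces, the intrinsic theory was built in [HKT, RSS, CD]. Its moduli space is the Naruki fan, which has two types of maximal cones. The embedded theory has $14{,}373{,}645$ types of smooth tropical cubics [JPS]. The problem of relating the two theories is raised in [PSS], where surfaces that are generic in both senses were found by sampling. Kaneko [Kan] showed that the form (1) exists in all characteristics, without regard to valuations. Geiger [Gei] showed that another normal form, due to Brundu and Logar, is not tropically smooth.

Section 2 constructs the coordinates. We select a tritangent plane by an extremal property, derive an explicit octanomial from it, and deform that octanomial to a dense cubic.

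Section 3 proves the converse. We realize each tropically smooth cubic as a specialization of a smooth cubic over a ring of Laurent series with integer coefficients. One step shows that the lines are rational, which is the arithmetic half of [PSS, Conjecture 4.1]. The other half, on distinct tropical lines, is neither used nor proved here. According to [PSS], Shaw has announced that half for complex families.

Section 4 determines the type of a smooth tropical cubic in the Naruki fan (Theorem 4.2). It also settles the question left open after [PSS, Proposition 3.6]: exactly five of the ten octanomial triangulations occur for Naruki general surfaces (Theorem 4.4).

## 2. Cross Ratios and Normal Forms

We write $\mathfrak m$ for the maximal ideal of the valuation ring and $\equiv$ for congruence modulo $\mathfrak m$. A *marking* of $S$ is a labeling of its lines as $E_i,F_{ij},G_j$ that comes from a blow-down to $\mathbb P^2$. Our convention for cross ratios is
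$$[p,q;r,s]=\frac{(r-p)(s-q)}{(r-q)(s-p)}.$$

Each of the five tritangent planes through a line $L$ contains two more lines. These cut a pair of points $p_j,p_j'$ on $L$, which we call *partners*. Lines from different pairs are skew, so their points are distinct. Partners coincide only at an Eckardt point. The five pairs are fibers of the degree two map from $L$ to the pencil of planes through $L$. We use two kinds of cross ratios on $L$:

* A *Cayley ratio* is the cross ratio of four points from four different pairs.
* A *period* is a cross ratio $[p,p';r,s]$, where $p,p'$ are partners and $r,s$ come from two further pairs. It *belongs to* the plane of $p,p'$.

Four pairwise skew lines on $S$ have two skew transversals $L,L'$ on $S$. Their four points on $L$ have the same cross ratio as the four planes they span with $L'$. Hence the Cayley ratios are precisely the cross ratios of the Introduction. Their set is closed under $\chi\mapsto1/\chi$ and $\chi\mapsto1-\chi$.

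**Lemma 2.1.** *Let $S$ be split, and let $\Pi$ be a tritangent plane whose three lines form a triangle. Then $S$ is the blow-up of $\mathbb P^2$ at the columns of*
$$\begin{pmatrix}0&0&-\rho&-\mu\rho&1&1\\ 1&1&0&0&-1&-\nu\\ -1&-\lambda&1&1&0&0\end{pmatrix},\tag{2}$$
*where the lines in $\Pi$ are $F_{12},F_{34},F_{56}$, and $\lambda,\mu,\nu,\rho$ are periods of nonnegative valuation. Each of the three lines yields the same set of periods belonging to $\Pi$.*

*Proof.* We use the $D_4$ torus of Naruki and Looijenga [Nar]. Let $D$ be the triangle. The classes orthogonal to its three sides form a root lattice of type $D_4$. Restriction to $D$ gives a homomorphism $\varphi$ from this lattice to $\operatorname{Pic}^0(D)$.

Choose a blow-down in which the sides are $F_{12},F_{34},F_{56}$. Take their images as coordinate lines, parametrized by $(0:1:-\xi)$, $(-\xi:0:1)$ and $(1:-\xi:0)$. Three points, one on each side, are collinear exactly when their parameters have product $1$. The isomorphism $\operatorname{Pic}^0(D)\simeq K^*$ given by the cyclic order of the sides sends a difference of two points on one side to the ratio of their parameters.

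After scaling the coordinates, the six points are as in (2). Then $\varphi$ takes the values $\lambda,\mu,\nu,\rho$ on the simple roots
$$E_2-E_1,\quad E_4-E_3,\quad E_6-E_5,\quad E_1-F_{35}.$$
The group $W(D_4)$ fixes each side, permutes these blow-downs, and is transitive on systems of simple roots. So we can make all four valuations nonnegative.

If $M,N$ are skew lines outside $\Pi$ that meet the same side, then $M-N$ is a root and $\varphi(M-N)$ is the corresponding period. Since $W(D_4)$ is transitive on the 24 roots, each root arises from each side. ∎

**Theorem 2.2.** *Every split and totally degenerate cubic surface is the blow-up of a configuration (2) that satisfies one of the following conditions:*
$$\text{(aaaa)}\quad \lambda,\ \mu,\ \nu,\ 1-\rho\in\mathfrak m,\qquad\qquad\text{(aaab)}\quad\lambda,\ \mu,\ \nu,\ \rho\in\mathfrak m .$$

*Proof.* Let $\omega$ be the largest valuation of any period of $S$. We first show that $\omega>0$. If not, all periods have valuation zero, because their set is closed under inversion. Choose a Cayley ratio $\chi=[p_1,p_2;p_3,p_4]$ of largest valuation. By total degeneracy, $\operatorname{val}\chi>0$. Let $Q_j$ be a binary quadric with zeros $p_j,p_j'$. The map from the line to its pencil of planes is $Q_1/Q_2$. Hence the four planes have cross ratio
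$$[p_1,p_2;p_3,p_4]\cdot[p_1',p_2';p_3,p_4]\;=\;\chi^2\cdot[p_1',p_1;p_3,p_4]\cdot[p_2,p_2';p_3,p_4].$$
This is a Cayley ratio of valuation $2\operatorname{val}\chi$, a contradiction.

Let $\Pi$ be a plane to which a period of valuation $\omega$ belongs. Its lines form a triangle, since otherwise that period would be $1$. On any side of the triangle, choose a coordinate that puts the two corners at $0$ and $\infty$. The other four pairs $\zeta_j,\zeta_j'$ lie in a pencil with $\{0,\infty\}$. Thus the product $\kappa=\zeta_j\zeta_j'$ does not depend on $j$.

We claim that the largest valuation among these eight points is attained only once. Label them so that $\operatorname{val}\zeta_j\ge\operatorname{val}\zeta_j'$ and $\operatorname{val}\zeta_1\ge\dots\ge\operatorname{val}\zeta_4$. By Lemma 2.1, we have $\omega=\operatorname{val}(\zeta_1/\zeta_2')$. If the claim fails, then $\operatorname{val}\zeta_1=\operatorname{val}\zeta_2$, and therefore
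$$\operatorname{val}(\zeta_1/\zeta_1')=\omega\qquad\text{and}\qquad\operatorname{val}\zeta_3'\le\tfrac12\operatorname{val}\kappa<\operatorname{val}\zeta_1 .$$
The Cayley ratio $[0,\zeta_3';\zeta_1,\zeta_2]$ is then congruent to the unit $\zeta_1/\zeta_2$. Total degeneracy forces $\zeta_1/\zeta_2\equiv1$. But now the period
$$[\zeta_1,\zeta_1';\zeta_2,\infty]=\frac{\zeta_2-\zeta_1}{\zeta_2-\zeta_1'}$$
has valuation greater than $\omega$. This contradiction proves the claim.

Apply Lemma 2.1 to $\Pi$. On $F_{12}$, the lines $E_2,E_1,F_{35},F_{45},F_{36},F_{46},G_2,G_1$ cut the points
$$\lambda,\quad1,\quad\frac1\rho,\quad\frac1{\mu\rho},\quad\frac1{\nu\rho},\quad\frac1{\mu\nu\rho},\quad\frac1{\mu\nu\rho^2},\quad\frac1{\lambda\mu\nu\rho^2}.$$
The last seven have valuation at most zero, so the claim gives $\lambda\in\mathfrak m$. The other two sides give $\mu,\nu\in\mathfrak m$ in the same way. Finally,
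$$[\lambda,\infty;1,1/\rho]=\frac{\rho(1-\lambda)}{1-\lambda\rho}=1-\frac{1-\rho}{1-\lambda\rho}\tag{3}$$
is a Cayley ratio congruent to $\rho$. Hence $\rho\equiv0$ or $\rho\equiv1$. ∎

We next write down an equation. Let $\mathcal A$ be the support of (1), with its points named $a,\dots,h$. The polytope $\operatorname{conv}(\mathcal A)$ has normalized volume $7$. Its ten types of regular unimodular triangulations are the rows of the table in [PSS, Theorem 2.5].

**Proposition 2.3.** *The cubic surface given by (2) has the equation (1) with*
$$\begin{aligned}
a&=\rho(1-\lambda\mu),& e&=\rho(1-\mu)(1-\rho)(1-\lambda\mu\nu\rho),\\
b&=\rho(1-\mu\nu),& f&=\mu\rho,\\
c&=(1-\lambda\rho)(1-\nu\rho)+\lambda\nu\rho(1-\mu)(1-\rho),\qquad& g&=\lambda,\\
d&=-1,& h&=\nu .
\end{aligned}$$
*In cases (aaaa) and (aaab), this equation is tropically smooth, with the triangulations in rows 1 and 3 respectively.*

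*Proof.* In coordinates $(X:Y:Z)$ on $\mathbb P^2$, the lines we need are
$$\begin{aligned}
F_{12}&=X,& F_{13}&=X+\rho Y+\rho Z,& F_{24}&=X+\lambda\mu\rho Y+\mu\rho Z,\\
F_{34}&=Y,& F_{35}&=X+Y+\rho Z,& F_{46}&=\nu X+Y+\mu\nu\rho Z,\\
F_{56}&=Z,& F_{16}&=\nu X+Y+Z,& F_{25}&=\lambda X+\lambda Y+Z .
\end{aligned}$$
Following [PSS], set $x=F_{12}F_{34}F_{56}$, $y=F_{13}F_{25}F_{46}$, $z=F_{12}F_{35}F_{46}$ and $w=F_{13}F_{24}F_{56}$. At each point in the next table, three of these cubics vanish.

| Point | Value of the remaining cubic |
|---|---|
| $(-\rho(1-\mu\nu\rho),\ \nu\rho(1-\mu),\ 1-\nu\rho)$ | $x=-\nu\rho^2(1-\mu)(1-\nu\rho)(1-\mu\nu\rho)$ |
| $(0,1,0)$ | $y=\lambda\rho$ |
| $(-\rho,1,0)$ | $z=-\rho(1-\rho)(1-\nu\rho)$ |
| $(0,-\mu\nu\rho,1)$ | $w=\mu\rho^2(1-\mu\nu\rho)(1-\lambda\mu\nu\rho)$ |

These values are nonzero, because the six points are distinct and no three are collinear. So $x,y,z,w$ is a basis for the cubics through them. Put $U=F_{16}F_{24}F_{35}$ and $V=F_{16}F_{25}F_{34}$. Evaluation at the same four points gives
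$$\rho\,U=ex+fy+az+bw,\qquad-\rho\,V=cx+dy+gz+hw .$$
The identity $xyU=zwV$ is the asserted equation.

Let $l,m,n>0$ be the valuations of $\lambda,\mu,\nu$. In case (aaaa), put $r=\operatorname{val}(1-\rho)$, so that $\operatorname{val}(a,\dots,h)=(0,0,0,0,r,m,l,n)$. In case (aaab), put $r=\operatorname{val}\rho$, so that this vector is $(r,r,0,0,r,r+m,l,n)$. Write $\sim$ for equality of midpoints of pairs in $\mathcal A$. Then
$$ab\sim cf\sim de,\quad ah\sim bg\sim cd,\quad ac\sim eg,\quad ad\sim fg,\quad bc\sim eh,\quad bd\sim fh .$$
A pair lies in no cell if another pair with the same midpoint has smaller total height. In both cases this excludes $ah,bg,cf,eg,eh,fg,fh$. It also excludes $de$ in the first case and $ab$ in the second. The maximal sets without an excluded pair are
$$\begin{aligned}\text{(aaaa):}&\quad abcd,\ abce,\ abdf,\ abef,\ acdg,\ bcdh,\ cdgh,\\ \text{(aaab):}&\quad acde,\ bcde,\ adef,\ bdef,\ acdg,\ bcdh,\ cdgh.\end{aligned}$$
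These are the unimodular triangulations in rows 1 and 3. ∎

To pass from eight terms to twenty, we move the coordinate planes slightly.

**Proposition 2.4.** *Let $P$ be a tropically smooth octanomial that defines a smooth surface. There are matrices in $\mathrm{GL}_4(K)$, arbitrarily close to the identity, that transform $P$ into a tropically smooth cubic with twenty terms. The new triangulation can be chosen to depend only on the old one.*

*Proof.* Call the twelve monomials outside $\mathcal A$ *outer*. They are the monomials that do not vanish identically on at least one of the lines
$$x=z=0,\qquad x=w=0,\qquad y=z=0,\qquad y=w=0.$$
These four lines lie on the surface. For a $4\times4$ matrix $M$ with zero diagonal, let $\Psi(M)\in K^{12}$ list the outer coefficients of $P\circ(I+M)$. Then $\Psi(0)=0$.

Suppose $M$ is in the kernel of the differential of $\Psi$ at $0$. Then $I+\epsilon M$ moves each of the four lines inside the surface to first order. Their normal bundles $\mathcal O(-1)$ have no sections, so $M$ preserves the four corresponding planes in $K^4$. It thus preserves the coordinate axes, and so $M=0$. By the inverse function theorem, every sufficiently small vector in $K^{12}$ equals $\Psi(M)$ for some small $M$. For such $M$, the eight other coefficients keep their valuations.

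It remains to find large heights for the outer points. Let $u_1,\dots,u_4$ be the coordinates on the tetrahedron $3\Delta_3$. The convex function
$$\psi(u)=\sum_{i\in\{1,2\},\ j\in\{3,4\}}\max(0,\,1-u_i-u_j)$$
vanishes on $\mathcal A$ and has nine domains of linearity. Four of them are symmetric to the prism
$$\{u_2,u_4\ge0,\ \ u_2+u_4\le1,\ \ 1\le u_2+u_3\le2\}\simeq\Delta_2\times\Delta_1 .$$
Four are symmetric to the square pyramid
$$\{u_2,u_3,u_4\ge0,\ \ u_2+u_3\le1,\ \ u_2+u_4\le1\}.$$
The ninth has volume $27-4\cdot3-4\cdot2=7$, so it is $\operatorname{conv}(\mathcal A)$. In the prisms and pyramids, every lattice tetrahedron is unimodular and every circuit is a parallelogram.

Take a large multiple of $\psi$ and perturb it generically on the outer points, to get an integer vector $\psi'$. Fix a nonzero $\pi\in\mathfrak m$, and prescribe the outer coefficients $\pi^{N\psi'(u)}$ with $N\gg0$. The induced subdivision refines the nine cells and agrees with that of $P$ on $\operatorname{conv}(\mathcal A)$. Every parallelogram in a prism or pyramid is cut along a diagonal. That diagonal is chosen by $\psi'$ if the parallelogram has an outer vertex, and by the triangulation of $P$ otherwise. The result is a unimodular triangulation of $3\Delta_3$. ∎

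## 3. Cubics over the Integers

We now start from a tropically smooth form $P=\sum_{u\in\mathcal B}c_ux^u$ with arbitrary support $\mathcal B$. Thus the points of $\mathcal B$ in each cell are part of an affine basis for the lattice of exponents of that degree. We first need to know when $P$ is classically smooth. The next result answers this in any dimension, as asked in [PSS, Remark 3.4]. Its condition is the known criterion for a *general* form with support $\mathcal B$ to be smooth; see [Fle, §8].

**Proposition 3.1.** *A tropically smooth form of degree at least two, over any valued field, defines a smooth hypersurface if and only if its support satisfies the following condition.*

$(*)$ *For every nonempty set $I$ of variables, either $\mathcal B$ contains a monomial in the variables of $I$, or there are at least $|I|$ variables $x_j\notin I$ such that $\mathcal B$ contains $x_j$ times such a monomial.*

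*Proof.* We may assume the field is algebraically closed. Let $Q$ be the part of $P$ on a face of its Newton polytope. Then $Q$ and all $x_i\partial_iQ$ have no common zero in the torus. Indeed, a common zero $p$ gives a relation $\sum c_up^u\,(1,u)=0$. The terms of least valuation come from one cell. Their vectors $(1,u)$ would then be dependent over the residue field, which contradicts unimodularity.

Suppose $(*)$ holds, and let $p$ be a singular point whose nonzero coordinates are those in $I$. By the previous paragraph, $\mathcal B$ has no monomial in the variables of $I$. Let $\sum_{j\in J}x_jg_j$ be the part of $P$ that is linear in the other variables, with all $g_j\neq0$. Then $|J|\ge|I|$ and all $g_j(p)=0$. By Euler's relation, the Jacobian of the $g_j$ at $p$ has rank less than $|I|$. So there is a nontrivial relation $\sum y_j\nabla g_j(p)=0$. The form $Q=\sum_{y_j\ne0}x_jg_j$ is the part of $P$ on a face. It is singular at the torus point given by $p$ and the nonzero $y_j$, a contradiction.

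If $(*)$ fails for $I$, then there are fewer than $|I|$ forms $g_j$. They have a common zero in $\mathbb P^{|I|-1}$, and this is a singular point. ∎

We return to quaternary cubics. Fix a support $\mathcal B$ satisfying $(*)$ and a regular unimodular triangulation $\mathcal T$. Let $C\subset\mathbb R^{\mathcal B}$ be its open secondary cone. The discriminant is an integer polynomial that detects singular cubics over every field [Dem]. We write $\operatorname{Disc}$ for its restriction to forms supported on $\mathcal B$. For full support, the next lemma also follows from [GKZ, Chapter 11].

**Lemma 3.2.** *One term of $\operatorname{Disc}$ has strictly smallest weight for all $v\in C$. Its coefficient is $\pm1$.*

*Proof.* Work over any algebraically closed field with value group $\mathbb R$. By Proposition 3.1, $\operatorname{Disc}$ has no zero with valuation in $C$. By Kapranov's Theorem [MS, Theorem 3.1.3], a unique term has least valuation at each $v\in C$. As $C$ is connected, that term does not depend on $v$. Residue characteristic zero gives the first assertion.

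A field of characteristic $p$ shows that some coefficient is prime to $p$. Now use a valuation that extends the $p$-adic one, and move along a ray in $C$. Near the origin, the least term has a coefficient prime to $p$. Far from the origin, it is the term of the first assertion. These terms agree, so no prime divides that coefficient. ∎

The next lemma uses a known argument from the study of arithmetic fundamental groups; compare [Iha].

**Lemma 3.3.** *Let $A=\mathbb Z[s_1^{\pm1},\dots,s_r^{\pm1}][[t_1,\dots,t_k]]$, and let $R$ be obtained by inverting some of the $t_i$. Every finite étale cover of $\operatorname{Spec}R$ is trivial. Every unit of $R$ is a signed Laurent monomial in the invertible variables, times an element of $1+(t_1,\dots,t_k)A$.*

*Proof.* We use the following part of Abhyankar's Lemma [SGA1, XIII, 5.2]. Let $X$ be a regular local scheme with a strict normal crossings divisor. If a finite étale cover of the complement is tamely ramified along the divisor, then its ramification indices are prime to the residue characteristic of $X$.

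The generic point of $\{t_i=0\}$ has characteristic zero, so every cover is tame there. That divisor also contains points of every positive characteristic. Hence all ramification indices are $1$. By purity of the branch locus, the cover extends to an étale cover of $\operatorname{Spec}A$.

Since $A$ is complete, it suffices to show that the cover is trivial over $\mathbb Z[s_1^{\pm1},\dots,s_r^{\pm1}]$. The same argument extends it from there to $\mathbb P^r_{\mathbb Z}$. This scheme is simply connected, because its geometric fibers are, and because $\operatorname{Spec}\mathbb Z$ is by Minkowski's Theorem.

For the units, note that the $t_i$ are prime in $A$, and that a unit of $A$ has a signed monomial in the $s_j$ as its constant term. ∎

**Theorem 3.4.** *Every cubic with support $\mathcal B$ and $v=(\operatorname{val}c_u)\in C$ is split and totally degenerate. It has a marking in which each Cayley ratio and each period $\chi$ satisfies*
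$$\operatorname{val}\chi=\langle m_\chi,v\rangle .$$
*Here the vectors $m_\chi\in\mathbb Z^{\mathcal B}$ depend only on $\mathcal T$ and on the labels of the lines that define $\chi$. In particular, they do not depend on $K$.*

*Proof.* Fix a subdivision of the closure of $C$ into unimodular cones. Let $\tau$ be the cone with $v$ in its relative interior. Extend its generators to a basis of $\mathbb Z^{\mathcal B}$. The dual basis consists of Laurent monomials $t_1,\dots,t_k,s_1,\dots,s_r$ in the coefficients. At our cubic, the $t_i$ have positive valuation and the $s_j$ have valuation zero. Regard them as indeterminates, and set $R_\tau=A[1/t_1\cdots t_k]$. Since $K$ is complete, evaluation is a homomorphism $R_\tau\to K$.

Consider the universal form with support $\mathcal B$ over $R_\tau$. By Lemma 3.2, its discriminant is a signed monomial times an element of $1+(t_1,\dots,t_k)A$. So it defines a smooth cubic surface over $R_\tau$. The scheme of lines is then finite étale of degree 27. By Lemma 3.3, all lines are defined over $R_\tau$, and hence our surface is split.

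Skew lines are disjoint in every fiber. Therefore all Cayley ratios and periods are units of $R_\tau$. Let $m_\chi$ be the exponent of the monomial attached to $\chi$ by Lemma 3.3. Then $\operatorname{val}\chi=\langle m_\chi,v\rangle$.

If $\chi$ is a Cayley ratio, then $1-\chi$ is also a unit. Multiplying $\chi+(1-\chi)-1=0$ by a monomial, we obtain
$$\eta_1t^{\alpha_1}+\eta_2t^{\alpha_2}+\eta_3t^{\alpha_3}=0,\qquad\eta_i\in A^*,\quad\alpha_i\in\mathbb N^k,$$
where no variable divides all three terms. A variable that divides two terms divides the third, so the $t^{\alpha_i}$ are pairwise coprime. The terms of lowest degree must cancel. Hence two of the $\alpha_i$ agree, and both are zero. If the third were zero too, then setting all $t_i=0$ and all $s_j=1$ would give $\pm1\pm1\pm1=0$. So exactly one of the three terms has positive valuation in $K$. This says that $\chi$ reduces to $0$, $1$ or $\infty$.

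It remains to compare the cones $\tau$. Since $C$ is connected, it suffices to treat a face $\tau$ of a cone $\tau'$, where both meet $C$. Order $\mathbb Z^{\mathcal B}$ by a weight in the relative interior of $\tau$. Break ties by such a weight for $\tau'$, and then lexicographically. Both $R_\tau$ and $R_{\tau'}$ embed in the domain of integer series whose support is well-ordered. This identifies their 27 lines. For either ring, $m_\chi$ is the least exponent in the series $\chi$. So the two systems of vectors agree for corresponding markings. ∎

We can now state our main result.

**Theorem 3.5.** *For a smooth cubic surface $S$ over $K$, the following are equivalent.*

1. *In some linear coordinates over $K$, the equation of $S$ is tropically smooth and has all twenty terms.*
2. *In some such coordinates, it is a tropically smooth octanomial (1).*
3. *In some such coordinates, it is tropically smooth, with any support.*
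4. *The surface $S$ is split and totally degenerate.*

*Moreover, two fixed triangulations of $3\Delta_3$ suffice in condition 1, for all $S$ and all $K$.*

*Proof.* Theorem 2.2 and Proposition 2.3 show that 4 implies 2, using only two triangulations of $\mathcal A$. Proposition 2.4 shows that 2 implies 1, and it gives the last assertion. Clearly 1 implies 3. Proposition 3.1 and Theorem 3.4 show that 3 implies 4. ∎

Thus $S$ becomes tropically smooth over a finite extension of $K$ exactly when it is totally degenerate.

The proof also tells us how to search $\mathrm{PGL}_4(K)$. Compute the 27 lines and test the Cayley ratios. Choose a plane with a period of largest valuation, and mark $S$ as in Lemma 2.1. Take the four tritangent planes in Proposition 2.3 as coordinate planes. Finally, solve the twelve equations in Proposition 2.4 by Newton's method. The matrices that achieve condition 1 form an open set, so they can be taken over any dense subfield of $K$.

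**Corollary 3.6.** *A smooth cubic surface over $\mathbb Q_2$ has a tropically smooth equation if and only if its 27 lines are defined over $\mathbb Q_2$.*

*Proof.* The Cayley ratios of a split surface reduce to points of $\mathbb P^1(\mathbb F_2)=\{0,1,\infty\}$. ∎

Question 11 in [RS] asks for six rational points, with a basis of cubics through them, whose surface is 2-adically tropically smooth. Corollary 3.6 shows that *any* six rational points in general position have such a basis.

**Example 3.7.** Some Cayley ratios of the Fermat cubic satisfy $\chi(1-\chi)=1$. Hence this surface has no tropically smooth equation over any valued field of characteristic other than 3. By contrast, consider
$$(16x_1)^3+(16x_2)^3+(16x_3)^3+(16x_4)^3-\bigl(3(x_1+x_2+x_3+x_4)\bigr)^3 .$$
Substitute $w\pm x\pm y\pm z$, with an even number of minus signs, for the $x_i$. The surface becomes
$$w(x^2+y^2+z^2)+2xyz=\gamma w^3,\qquad\gamma=-229/768 .$$
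Its lines lie in $w=0$ and in the planes where one of $x,y,z$ equals $\pm w$ or $\pm\sqrt\gamma\,w$. They are defined over $\mathbb Q(\sqrt\gamma,\sqrt{\gamma-1})$. This field embeds in $\mathbb Q_2$, since $-3\cdot229$ and $-3\cdot997$ are $1$ modulo $8$. So some sum of five cubes of integer linear forms is dense and 2-adically tropically smooth. This settles the existence part of [RS, Question 24].

## 4. Two Types of Surfaces

We say that $S$ has *type* (aaaa) or (aaab) if it arises from parameters as in Theorem 2.2. The names come from the Naruki fan, in which a marked surface is located by the valuations of its Cayley ratios [HKT, RSS].

**Remark 4.1.** Naruki builds his compactification from the toric variety of the $D_4$ Weyl fan; see [Nar] or [CG, §1]. One chart of this toric variety has coordinates $(\lambda,\mu,\nu,\rho)$. His modifications do not affect the points $(0,0,0,1)$ and $(0,0,0,0)$. The divisors $\lambda=0$, $\mu=0$, $\nu=0$ and $\rho=1$ are nodal, of type (a). The divisor $\rho=0$ lies over a cusp and has type (b). Hence the two cases in Theorem 2.2 describe the interiors of the two kinds of maximal cones. In this language, Theorem 3.4 maps each unimodular secondary cone linearly into the Naruki fan. Up to $W(E_6)$, the images cover precisely the interiors of the maximal cones.

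The next theorem sorts all smooth tropical cubics into the two types.

**Theorem 4.2.** *Let $S$ be a smooth cubic surface with a tropically smooth equation $P$. Then $S$ has exactly one of the two types. The type is (aaaa) if and only if the point $(\frac34,\frac34,\frac34,\frac34)$ lies in the interior of a tetrahedron of the triangulation.*

*Proof.* By (3), each type is defined by valuations of periods and Cayley ratios. By Theorem 3.4, we may replace $P$ by a form with the same valuations over the Hahn series field $\mathbb C((t^{\mathbb R}))$.

We use the classical invariant theory of cubics [Dol, §9.4.5]. Cayley's four-nodal cubic is stable, while $xyz+w^3$ is strictly semistable. They give distinct points of the GIT quotient. All semistable reductions of $S$ give the same point of that quotient.

Any monomial of the discriminant expresses $(\frac34,\frac34,\frac34,\frac34)$ as a convex combination of exponents of $P$. Let $\sigma$ be the simplex with this point in its relative interior. After scaling $P$ and the variables, $P$ reduces to the sum of the monomials in $\sigma$. By unimodularity, $(xyzw)^3$ is a product of four of these monomials, with each vertex of $\sigma$ used at least once.

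If one of the four is $w^3$, then the other three have barycenter $xyz$. This lattice point must be a vertex of $\sigma$, so all three equal $xyz$. Otherwise no cube occurs, and each variable is squared in at most one factor. If exactly three variables are squared, then $\sigma$ contains a pair like $x^2w,y^2w$, whose midpoint is a lattice point. If all four are squared, then the exponent matrix has determinant $\pm9$ or $\pm15$ instead of $\pm3$. Both cases contradict unimodularity. The cases of zero, two or one squared variables leave the following reductions, up to permuting the variables:
$$\begin{aligned}
&xyz+xyw+xzw+yzw, &&x^2z+y^2w+xzw+yzw &&\text{if }\dim\sigma=3,\\
&x^2y+xzw+yzw, &&xyz+w^3 &&\text{if }\dim\sigma<3 .
\end{aligned}$$

The first form is Cayley's cubic. So is the second, in the coordinates $x$, $y$, $y+z$, $x+w$. With $y'=x+y$, the third is $y'zw-x^3+x^2y'$. It degenerates to $y'zw-x^3$ under $(y',z)\mapsto(\epsilon y',z/\epsilon)$. Thus the last two forms give the strictly semistable point.

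Now reduce the equation in Proposition 2.3. In case (aaaa) we get Cayley's cubic $xyz+xyw+xzw-yzw$. In case (aaab), replace $w$ by $\rho w$ and divide by $\rho$. The reduction is $x^2y+xzw-yzw+xyz$. Under $(z,w)\mapsto(\epsilon z,w/\epsilon)$ it degenerates to the third form above, up to signs. Comparing points in the GIT quotient proves the theorem. ∎

For the first of the four forms, the moduli can be seen directly on the tropical surface.

**Proposition 4.3.** *Suppose the triangulation in Theorem 4.2 contains the tetrahedron $\{xyz,xyw,xzw,yzw\}$. Then the valuations of $\lambda,\mu,\nu,1-\rho$ are, up to order, the lattice lengths of the four edges at the dual vertex of the tropical surface.*

*Proof.* We keep the field and the scaling from the previous proof. By $(*)$, the triangle $\{xyz,xyw,xzw\}$ lies in a second tetrahedron. We may assume that its fourth vertex is $x^2y$. The height $\ell$ of that vertex is the length of the dual edge. By convexity, $x^2z$ and $x^2w$ have height greater than $\ell$, and $x^3$ has height greater than $2\ell$.

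With $\eta=(y,z,w)$, write
$$P(1,\eta)=\beta+\alpha^T\eta+\tfrac12\eta^TH\eta+\text{cubic terms}.$$
Modulo $\mathfrak m$, the matrix $H$ has zeros on the diagonal and ones elsewhere. So it is invertible, and the diagonal entries of $H^{-1}$ are units. There is a unique critical point with coordinates in $\mathfrak m$. The critical value $\delta$ equals $\beta-\frac12\alpha^TH^{-1}\alpha$ up to terms of valuation at least $3\ell$. Hence $\operatorname{val}\delta=2\ell$.

At this node, the singular scheme of the integral model is the spectrum of the valuation ring modulo $\delta$. A model with stable reduction is unique, because $\mathrm{PGL}_4$ acts properly on stable cubics. So the four lengths depend only on $S$. For the equation in Proposition 2.3, they are the valuations of $e,f,g,h$, as claimed. ∎

We end with the trees spanned by all ten points on each line. These also record the position of partners, which Cayley ratios can miss. Following [PSS], a tree has statistic $[s_2s_3s_4s_5]$ if $s_i$ of its edges separate $i$ leaves from the other $10-i$. A surface is *Naruki general* if its 27 trees form one of the two generic arrangements of [RSS]. By [PSS, Example 3.2], each tree then has one of the statistics
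$$[4021],\quad[4020],\quad[2221],\quad[4201],\quad[4210].\tag{4}$$

**Theorem 4.4.** *Let $p\ge5$. A triangulation in [PSS, Theorem 2.5] is induced by a Naruki general octanomial over $\mathbb Q_p$ if and only if it is in row 1, 2, 3, 4 or 7.*

*Proof.* Examples for these five rows are given in [PSS, Proposition 3.6]. In each of the other five rows, the pairs $ab,ac,ad,ah,cf$ are non-edges. So the only tetrahedron containing $a$ is $aefg$. The points of $\mathcal A$ at lattice distance one on the other side of $efg$ are $c$ and $d$. Hence the adjacent tetrahedron is $defg$.

The points $e,f,g$ are the neighbors of $a$ on $\operatorname{conv}(\mathcal A)$. Removing $aefg$ therefore leaves a regular unimodular triangulation of $\mathcal A'=\mathcal A\setminus\{a\}$. Let $C'$ be its secondary cone. Then $C=C'\times\mathbb R_{>0}$, where the last coordinate is the valuation of $t_0=ad/(fg)$.

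The set $\mathcal A'$ satisfies $(*)$, because it contains the support of the smooth complex cubic $x^2y+xy^2+z^2w+zw^2$. So $\operatorname{Disc}$ does not vanish identically at $a=0$. As $\operatorname{val}(a)$ is unbounded in $C$, the leading term in Lemma 3.2 does not involve $a$. Choose $t_1,\dots,t_k,s_1,\dots,s_r$ for $C'$ as in the proof of Theorem 3.4. Then $\operatorname{Disc}$ is a unit in
$$R=\mathbb Z[s_1^{\pm1},\dots,s_r^{\pm1}][[t_0,t_1,\dots,t_k]][1/t_1\cdots t_k].$$
By Lemma 3.3, the lines are defined over $R$.

On the line $x=w=0$, the plane $w=0$ cuts the partners $q=(0:0:1:0)$ and $q'=(0:a:-f:0)$. For any two of the other eight points $q_1,q_2$, the cross ratio $[q,q';q_1,q_2]$ is a unit of $R$. It equals $1$ modulo $t_0$. By Lemma 3.3, its monomial factor is therefore $1$, and so its value in $\mathbb Q_p$ is $\equiv1$. Thus $q,q'$ form a *cherry*: an edge of the tree separates them from all other leaves.

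Suppose this tree has a statistic in (4). The involution that swaps partners acts on the tree and preserves our cherry. Since $s_2$ is even, it preserves a second cherry. Over an extension field the involution is $\zeta\mapsto-\zeta$. As $p\ne2$, its fixed set in the tree is a path, and this path must join the two cherries.

The other six leaves lie on branches attached at $j\le3$ interior nodes of the path. These branches are swapped in pairs, so each has at most three leaves. Hence $s_5=0$ and $s_4=j-1$. Only $[4020]$ and $[4210]$ remain. In the first case $j=3$, so all branches are single leaves and $s_2=2$. In the second case $j=2$, so no branch has three leaves and $s_3=0$. Both are contradictions. ∎

## References

[CS] M. Chan and B. Sturmfels: *Elliptic curves in honeycomb form*, arXiv:1203.2356.

[CG] E. Colombo and B. van Geemen: *The Chow group of the moduli space of marked cubic surfaces*, arXiv:math/0210465.

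[CD] M. A. Cueto and A. Deopurkar: *Anticanonical tropical cubic del Pezzos contain exactly 27 lines*, arXiv:1906.08196.

[Dem] M. Demazure: *Résultant, discriminant*, Enseign. Math. 58 (2012) 333–373.

[Dol] I. Dolgachev: *Classical Algebraic Geometry: A Modern View*, Cambridge University Press, 2012.

[Fle] A. R. Iano-Fletcher: *Working with weighted complete intersections*, in Explicit Birational Geometry of 3-folds, Cambridge University Press, 2000.

[Gei] A. Geiger: *On realizability of lines on tropical cubic surfaces and the Brundu-Logar normal form*, arXiv:1909.09391.

[GKZ] I. Gel'fand, M. Kapranov and A. Zelevinsky: *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

[HKT] P. Hacking, S. Keel and J. Tevelev: *Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces*, Invent. Math. 178 (2009) 173–227.

[Iha] Y. Ihara: *Horizontal divisors on arithmetic surfaces associated with Belyi uniformizations*, in The Grothendieck Theory of Dessins d'Enfants, Cambridge University Press, 1994.

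[JPS] M. Joswig, M. Panizzut and B. Sturmfels: *The Schläfli fan*, arXiv:1905.11951.

[Kan] C. Kaneko: *The octanomial normal forms of cubic surfaces with applications to automorphisms*, arXiv:2311.11678.

[MS] D. Maclagan and B. Sturmfels: *Introduction to Tropical Geometry*, American Mathematical Society, 2015.

[Nar] I. Naruki: *Cross ratio variety as a moduli space of cubic surfaces*, with an appendix by E. Looijenga, Proc. London Math. Soc. 45 (1982) 1–30.

[PSS] M. Panizzut, E. C. Sertöz and B. Sturmfels: *An octanomial model for cubic surfaces*, arXiv:1908.06106.

[RS] K. Ranestad and B. Sturmfels: *Twenty-seven questions about the cubic surface*, arXiv:1912.07347.

[RSS] Q. Ren, K. Shaw and B. Sturmfels: *Tropicalization of del Pezzo surfaces*, Adv. Math. 300 (2016) 156–189.

[SGA1] A. Grothendieck and M. Raynaud: *Revêtements étales et groupe fondamental*, Lecture Notes in Mathematics 224, Springer, 1971.
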